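\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate,hyperref}

\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{questions}{Questions}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title[Tensor products and strong quasidiagonality]{Kazhdan projections, spatial tensor products, and strong quasidiagonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

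\begin{document}

\begin{abstract}
We show that the spatial tensor product of two strongly quasidiagonal $C^*$-algebras need not be strongly quasidiagonal. Our example is a separable unital $C^*$-algebra $A$ with just one non-trivial ideal. Every representation of $A$ is quasidiagonal, yet every separable unital $C^*$-algebra is a corner in a quotient of $A\otimes A$. We also show that a free group factor and its commutant generate a $C^*$-algebra containing Fredholm operators of non-zero index.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra is \emph{quasidiagonal} if in some faithful representation it asymptotically commutes with finite rank projections that tend strongly to the identity. It is \emph{strongly quasidiagonal}, in the sense of Hadwin \cite{Had}, if this happens in every representation. Between these two properties lies the \emph{inner quasidiagonality} of Blackadar and Kirchberg. The spatial tensor product $\otimes$ is known to preserve both quasidiagonality \cite[Proposition 7.5]{Bro} and inner quasidiagonality \cite[Proposition 6.1]{BlaK}. Our subject is the remaining case: if $A$ and $B$ are strongly quasidiagonal, must $A\otimes B$ be?

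The answer is yes when one of the algebras is exact, and also when both are simple, as then the primitive ideals of $A\otimes B$ are the obvious ones. In general, however, an ideal $I$ of $A$ gives rise to a sequence
\begin{equation}\label{seq}
0\to I\otimes B\to A\otimes B\to (A/I)\otimes B\to 0
\end{equation}
that can fail to be exact in the middle. When it does, $(A\otimes B)/(I\otimes B)$ is an exotic completion of the algebraic tensor product of $A/I$ and $B$, and the question turns on the representations of such completions. We do not know whether the question has been posed in print; as far as we are aware it has not been answered.

Three recent results show that finiteness properties can behave badly under tensor products. Ozawa \cite{OzR} has constructed an MF algebra whose spatial tensor product with the hyperfinite $\mathrm{II}_1$ factor is infinite, and the counterexample to the quasitrace conjecture in \cite{OAI} yields two simple stably finite algebras with properly infinite spatial tensor product. None of the factors in these examples is quasidiagonal, since tensoring with a quasidiagonal algebra preserves stable finiteness. Moradi \cite{Mor} has found a quasidiagonal algebra whose \emph{maximal} tensor square is not quasidiagonal; for the spatial product there can be no example of that kind.

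We shall show that the answer to the question is no, and that the quotients of a spatial tensor product of strongly quasidiagonal algebras are essentially arbitrary. Write $\K$ for the compact operators.

\begin{theorem}\label{main}
There is a short exact sequence of separable $C^*$-algebras
\[
0\to \K\to A\to S\to 0,
\]
with $A$ unital and $S$ simple, that has the following properties.
\begin{enumerate}[(i)]
\item The only non-trivial ideal of $A$ is $\K$, and both $A$ and $S$ are strongly quasidiagonal.
\item For every separable unital $C^*$-algebra $E$ there are a quotient $Q$ of $A\otimes S$ and a projection $P\in Q$ such that $PQP\cong E$.
\end{enumerate}
\end{theorem}

As $A\otimes S$ is a quotient of $A\otimes A$, this has three consequences:
\begin{enumerate}[(i)]
\item neither $A\otimes S$ nor $A\otimes A$ is strongly quasidiagonal, and indeed each has an irreducible representation whose image contains an isometry of index $-1$;
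\item every separable $C^*$-algebra is a hereditary subalgebra of a quotient of $A\otimes A$;
\item the primitive ideal space of $A$ has two points, but that of $A\otimes A$ contains the primitive ideal space of every separable $C^*$-algebra as a locally closed subset.
\end{enumerate}
Since the factors in a counterexample cannot both be simple, the pair $(A,S)$ has as few ideals as possible.

The proof combines several older ideas. The use of finite dimensional representations of a property (T) group to make line \eqref{seq} inexact is due to Wassermann \cite{Was}. Kazhdan projections that survive in one completion and vanish in another underlie the counterexamples of Higson, Lafforgue and Skandalis \cite{HLS}. Splitting a convergent sequence of tuples of matrices into two subsequences is a device of Junge and Pisier \cite{JP}, and Ozawa and Pisier \cite{OP} used subsequences to produce many exotic tensor norms. Our simple algebra is an inductive limit of the type studied by Goodearl \cite{Goo} and Dadarlat \cite{Dad}. The additional observation is that these constructions can be arranged so that a Kazhdan projection vanishes on all the summands that are inserted to make the limit simple. The corner that it cuts out then retains the ideal structure that the limit was designed to destroy.

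Our second result shows that commuting finite von Neumann algebras can also produce an index. Let $M$ be a $\mathrm{II}_1$ factor with separable predual acting on $L^2(M)$, and let $C^*(M,M')$ be the $C^*$-algebra generated by $M$ and its commutant. Connes \cite{Con} showed that $C^*(M,M')$ contains the compact operators precisely when $M$ does not have property $\Gamma$. For the free group $F_r$ of finite rank, the smaller algebra generated by the left and right regular representations contains no Fredholm operator of non-zero index. Indeed, its image in the Calkin algebra is $C^*_r(F_r\times F_r)$ by a theorem of Akemann and Ostrand \cite{AO}, and $K_1$ of the latter is generated by group elements \cite{PV}. On passing to the von Neumann algebras the opposite is true.

\begin{theorem}\label{factor}
Let $M$ be a free group factor $L(F_r)$ with $r\in\{2,3,\dots,\infty\}$, or a free product of two $\mathrm{II}_1$ factors with separable preduals. Then $C^*(M,M')$ contains an isometry with one dimensional cokernel.
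\end{theorem}

\subsection*{Outline of the paper}

Section \ref{problem} recalls the definitions and treats the cases where the answer is positive. In Section \ref{exotic} we use property (T) to build pairs of commuting representations of a residually finite dimensional algebra $D$ with a prescribed corner. In Section \ref{algebras} we construct $S$ and $A$ from $D$, and in Section \ref{proofsec} we extend the commuting representations to $A\otimes S$ and deduce Theorem \ref{main}. Section \ref{freesec}, which can be read independently, proves Theorem \ref{factor}. Section \ref{final} contains some remarks and questions.

\section{Statement of the problem}\label{problem}

We write $\odot$, $\otimes$ and $\otimes_{\max}$ for the algebraic, spatial and maximal tensor products. If $\alpha$ and $\beta$ are commuting representations of $A$ and $B$, then $\alpha\times\beta$ is the representation of $A\otimes_{\max}B$ that takes $a\otimes b$ to $\alpha(a)\beta(b)$. Ideals are closed and two-sided.

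\begin{definition}
A representation $\pi$ of a $C^*$-algebra $B$ on a Hilbert space $H$ is \emph{quasidiagonal} if for all $b_1,\dots,b_n\in B$, all $\xi_1,\dots,\xi_n\in H$ and all $\epsilon>0$ there is a finite rank projection $e$ on $H$ such that
\[
\|e\pi(b_i)-\pi(b_i)e\|<\epsilon\quad\text{and}\quad\|e\xi_i-\xi_i\|<\epsilon
\]
for all $i$. The algebra $B$ is \emph{quasidiagonal} if it has a faithful quasidiagonal representation, and \emph{strongly quasidiagonal} if all of its representations are quasidiagonal.
\end{definition}

Directly from the definition, quasidiagonality of representations is preserved by direct sums, by spatial tensor products, and by approximate unitary equivalence. In particular, residually finite dimensional algebras are quasidiagonal. The other general facts that we need are standard. For the first three see \cite[Chapter 7]{BO}; the last is a consequence of Voiculescu's theorem \cite{Voi}, for which see also \cite[Section II.5]{Dav}.

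\begin{lemma}\label{facts}
Let $B$ be a separable unital $C^*$-algebra.
\begin{enumerate}[(i)]
\item If $B$ is quasidiagonal, then so is every faithful unital representation of $B$ on a separable Hilbert space whose image contains no non-zero compact operator.
\item If $B$ is the closure of an increasing union of quasidiagonal $C^*$-subalgebras, then $B$ is quasidiagonal.
\item If $B$ is quasidiagonal, then every isometry in $B$ is unitary.
\item Every unital representation of $B$ on a separable Hilbert space is approximately unitarily equivalent to a direct sum of irreducible representations. Irreducible representations of $B$ with the same kernel are approximately unitarily equivalent. \qed
\end{enumerate}
\end{lemma}

The following positive result is surely known to experts. We include it because it shows what a counterexample has to look like.

\begin{proposition}\label{positive}
Let $A$ and $B$ be separable, unital and strongly quasidiagonal. If one of them is exact, or if both are simple, then $A\otimes B$ is strongly quasidiagonal.
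\end{proposition}

\begin{proof}
In either case, every primitive ideal of $A\otimes B$ is the kernel of $\pi_1\otimes\pi_2$ for some irreducible representations $\pi_1$ of $A$ and $\pi_2$ of $B$. In the first case this is contained in \cite[Propositions 2.16 and 2.17]{BlK}, and in the second it holds because $A\otimes B$ is simple \cite{Tak}. The representation $\pi_1\otimes\pi_2$ is irreducible and quasidiagonal. By Lemma \ref{facts}(iv), all irreducible representations of $A\otimes B$, and then all cyclic representations, are quasidiagonal. Taking direct sums completes the proof.
\end{proof}

\section{Commuting representations with a prescribed corner}\label{exotic}

Throughout, $\Gamma=SL(3,\Z)$ and $F$ is the free group on countably infinitely many generators. We write $C^*(G)$ for the maximal $C^*$-algebra of a group $G$, and do not distinguish a unitary representation from its integrated form. The symbol $\boxtimes$ denotes the outer tensor product of representations, which is a representation of the product group.

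The group $\Gamma$ has property (T) \cite{BHV}. Hence there is a \emph{Kazhdan projection} $p\in C^*(\Gamma)$, whose image in any unitary representation is the projection onto the invariant vectors \cite{AW}.

If $\pi$ is a representation of $\Gamma$ on a finite dimensional Hilbert space $V$, then $V\otimes\overline{V}$ contains a canonical unit vector, corresponding to a multiple of the identity operator on $V$. This vector is invariant under the operators $\pi(g)\otimes\overline{\pi}(g)$.

\begin{lemma}\label{choice}
There are unitary representations $\pi_n$ of $\Gamma$ and $\sigma_n$ of $F$, on non-zero finite dimensional Hilbert spaces $V_n$ and $W_n$ for $n\geq1$, with the following properties.
\begin{enumerate}[(i)]
\item The $\pi_n$ are irreducible and pairwise inequivalent.
\item Each $\sigma_n$ is a subrepresentation of $\sigma_{n+1}$, and $\bigoplus_n\sigma_n$ is faithful on $C^*(F)$.
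\item Put $\rho_n=\pi_n\boxtimes\sigma_n$. Then $\|\rho_n(c)\|$ converges for every $c\in C^*(\Gamma\times F)$.
\item Let $\chi_n$ be the vector state of $\pi_n\boxtimes\overline{\pi}_n$ at the canonical vector $\Omega_n\in V_n\otimes\overline{V}_n$. Then $\chi_n$ converges weak-$*$ to a state $\chi$ on $C^*(\Gamma\times\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma$ is infinite and residually finite, it has infinitely many inequivalent finite dimensional irreducible representations, which gives (i). The algebra $C^*(F)$ is a subalgebra of $C^*(F_2)$, so is residually finite dimensional by a theorem of Choi \cite{Cho}. Taking partial sums of a separating sequence of finite dimensional representations gives (ii). Both properties persist on passing to a subsequence. The $C^*$-algebras involved are separable, so a diagonal argument produces a subsequence satisfying (iii) and (iv).
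\end{proof}

Fix such representations. We now treat odd and even indices differently. Put
\[
q_1=\bigoplus_{n\text{ odd}}\rho_n,\qquad q_2=\bigoplus_{n\text{ even}}\overline{\pi}_n,
\]
and define
\[
D_1=q_1(C^*(\Gamma\times F)),\qquad D_2=q_2(C^*(\Gamma)),\qquad D=D_1\oplus D_2.
\]
The algebra $D$ is separable, unital and residually finite dimensional. For even $n$, let
\[
\beta_n:D\to\B(\overline{V}_n),\qquad \beta_n(d_1,q_2(c))=\overline{\pi}_n(c)
\]
be the $n^{\text{th}}$ coordinate representation of the second summand.

For even $n$ the representation $\rho_n$ does not factor through $D_1$, but it does so asymptotically. To express this, choose a linear map $s:D\to C^*(\Gamma\times F)$ with $s(1)=1$ and $q_1(s(d_1,d_2))=d_1$; we do not require it to be continuous. For even $n$, put
\[
\psi_n=\rho_n\circ s:D\to\B(V_n\otimes W_n).
\]

\begin{lemma}\label{asymp}
The maps $\psi_n$ are linear and unital. For $d,d'\in D$ the sequence $(\psi_n(d))$ is bounded, and as $n\to\infty$ through even values
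\[
\|\psi_n(dd')-\psi_n(d)\psi_n(d')\|\to0,\qquad\|\psi_n(d^*)-\psi_n(d)^*\|\to0.
\]
\end{lemma}

\begin{proof}
Linearity and unitality are clear, and $\|\psi_n(d)\|\leq\|s(d)\|$. If $c$ is in the kernel of $q_1$ then $\rho_n(c)=0$ for all odd $n$, so $\|\rho_n(c)\|\to0$ by Lemma \ref{choice}(iii). Apply this to $s(dd')-s(d)s(d')$ and to $s(d^*)-s(d)^*$.
\end{proof}

For $g\in\Gamma$, define elements $u_g=(q_1(g,e),0)$ and $v_g=(0,q_2(g))$ of $D$. The map $g\mapsto u_g\otimes v_g$ is a unitary representation of $\Gamma$ in the summand $D_1\otimes_{\max}D_2$ of $D\otimes_{\max}D$. We write
\[
p_D\in D\otimes_{\max}D
\]
for the image of the Kazhdan projection under this representation.

\begin{lemma}\label{vanish}
The image of $p_D$ in the spatial tensor product $D\otimes D$ is zero.
\end{lemma}

\begin{proof}
The algebra $D_1\otimes D_2$ acts faithfully on the direct sum of the spaces $V_m\otimes W_m\otimes\overline{V}_n$ with $m$ odd and $n$ even. On such a space $u_g\otimes v_g$ acts as $\pi_m(g)\otimes1\otimes\overline{\pi}_n(g)$. As $m\neq n$, Schur's lemma shows that there are no non-zero invariant vectors.
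\end{proof}

Let $\mu$ be the GNS representation of $\Gamma\times\Gamma$ associated to the state $\chi$, with Hilbert space $L$ and cyclic vector $\Omega$.

\begin{lemma}\label{rankone}
The vectors in $L$ that are fixed by $\mu(g,g)$ for all $g\in\Gamma$ are the multiples of $\Omega$.
\end{lemma}

\begin{proof}
Let $p'\in C^*(\Gamma\times\Gamma)$ be the image of $p$ under the diagonal embedding. By Schur's lemma, $(\pi_n\boxtimes\overline{\pi}_n)(p')$ is the projection onto $\C\Omega_n$. Hence
\[
\chi_n(xp'y)=\chi_n(x)\chi_n(y)
\]
for all $x,y\in C^*(\Gamma\times\Gamma)$. The same identity then holds for $\chi$. As $\Omega$ is cyclic, it says that $\mu(p')$ is the projection onto $\C\Omega$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{pair}
Let $E$ be a non-zero separable unital $C^*$-algebra. There are commuting unital representations $\alpha$ and $\beta$ of $D$ on a Hilbert space $\cL$ with the following properties.
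\begin{enumerate}[(i)]
\item For all $k$ and all $z\in M_k(\C)\odot D\odot D$,
\[
\|(\id\otimes(\alpha\times\beta))(z)\|\leq\limsup_{n\text{ even}}\|(\id\otimes\psi_n\otimes\beta_n)(z)\|.
\]
\item The corner of $(\alpha\times\beta)(D\otimes_{\max}D)$ cut out by $P_0=(\alpha\times\beta)(p_D)$ is isomorphic to $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $E$ is generated by countably many unitaries, there is a unitary representation $\sigma$ of $F$ on a Hilbert space $W$ with $\sigma(C^*(F))\cong E$. Put $G=\Gamma\times\Gamma\times F$ and $\cL=L\otimes W$, and consider the representations
\[
U_n=\pi_n\boxtimes\overline{\pi}_n\boxtimes\sigma_n,\qquad U=\mu\boxtimes\sigma
\]
of $G$. Let $J$ be the ideal of those $c\in C^*(G)$ such that $\|U_n(c)\|\to0$ as $n\to\infty$ through even values. We claim that $U$ vanishes on $J$.

Fix $m$ and a unit vector $w\in W_m$. For $n\geq m$ we may regard $w$ as a vector in $W_n$, and the vector state of $U_n$ at $\Omega_n\otimes w$ is given on $G$ by
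\[
(g,h,f)\mapsto\chi_n(g,h)\langle\sigma_m(f)w,w\rangle.
\]
These states converge weak-$*$ to the vector state of $\mu\boxtimes\sigma_m$ at $\Omega\otimes w$, which therefore vanishes on $J$. As $J$ is an ideal and the vectors $\Omega\otimes w$ form a cyclic set, $\mu\boxtimes\sigma_m$ vanishes on $J$. This holds for all $m$. By Lemma \ref{choice}(ii), the canonical $*$-homomorphism
\[
C^*(G)\to\mu(C^*(\Gamma\times\Gamma))\otimes C^*(F)
\]
thus vanishes on $J$. The representation $U$ factors through this $*$-homomorphism, so the claim follows.

The representations $U_n$ for even $n$ embed $C^*(G)/J$ in the quotient of a product of matrix algebras by their direct sum. The claim therefore gives
\begin{equation}\label{dominate}
\|(\id\otimes U)(c)\|\leq\limsup_{n\text{ even}}\|(\id\otimes U_n)(c)\|
\end{equation}
for all $k$ and all $c\in M_k(\C)\otimes C^*(G)$.

Let $i_1:C^*(\Gamma\times F)\to C^*(G)$ be induced by the inclusion of the first and third factors of $G$, and let $i_2:C^*(\Gamma)\to C^*(G)$ be induced by the inclusion of the second. Line \eqref{dominate} and Lemma \ref{choice}(iii) imply that
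\[
\|U(i_1(c))\|\leq\lim_n\|\rho_n(c)\|\leq\|q_1(c)\|,\qquad\|U(i_2(c'))\|\leq\|q_2(c')\|.
\]
Hence the formulas
\[
\alpha(q_1(c),q_2(c'))=U(i_1(c)),\qquad\beta(q_1(c),q_2(c'))=U(i_2(c'))
\]
define commuting unital representations of $D$ on $\cL$.

For (i), write $z=\sum_l m_l\otimes d_l\otimes d_l'$, and choose $c_l'\in C^*(\Gamma)$ such that $q_2(c_l')$ is the second component of $d_l'$. Then, up to the order of the tensor factors, the required inequality is line \eqref{dominate} for the element
\[
c=\sum_l m_l\otimes i_1(s(d_l))\,i_2(c_l').
\]

For (ii), note that $\alpha(u_g)\beta(v_g)=\mu(g,g)\otimes1$. By Lemma \ref{rankone}, $P_0$ is the projection onto $\C\Omega\otimes W$. The algebra $(\alpha\times\beta)(D\otimes_{\max}D)$ is the closed span of the operators $\mu(g,h)\otimes\sigma(f)$. The compression of such an operator to $\C\Omega\otimes W\cong W$ is $\chi(g,h)\sigma(f)$, so the corner is $\sigma(C^*(F))$.
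\end{proof}

\section{Two strongly quasidiagonal algebras}\label{algebras}

We first embed $D$ in a simple algebra, following Goodearl \cite{Goo} and Dadarlat \cite{Dad}. Choose unital representations $\eta_j:D\to M_{k_j}(\C)$ for $j\geq1$ such that every tail of the sequence $(\eta_j)$ separates the points of $D$. For example, we may list the coordinate representations of $D_1$ and $D_2$, each infinitely often.

Put $r_0=1$ and $r_j=r_{j-1}(1+k_j)$, and let $S_j=M_{r_j}(\C)\otimes D$, so that $S_0=D$. Define injective unital $*$-homomorphisms
\[
S_{j-1}\to S_j,\qquad x\mapsto\begin{pmatrix}x&0\\0&(\id\otimes\eta_j)(x)\otimes1_D\end{pmatrix}.
\]

\begin{definition}
The $C^*$-algebra $S$ is the inductive limit of this sequence. We regard each $S_j$ as a subalgebra of $S$.
\end{definition}

An induction shows that for $m\geq j$ the inclusion of $S_j$ in $S_m$ has the block diagonal form
\begin{equation}\label{block}
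x\mapsto x\oplus(\kappa_{j,m}(x)\otimes1_D).
\end{equation}
Here $\kappa_{j,m}$ is a unital representation of $S_j$ on $\C^{r_m}\ominus\C^{r_j}$, and is the initial direct summand of $\kappa_{j,m+1}$. Regard $\C^{r_m}$ as the span of the first $r_m$ vectors in the standard basis $e_1,e_2,\dots$ of $\ell^2$. The representations $\kappa_{j,m}$ then fit together to give a representation $\kappa_j$ of $S_j$ on $\ell^2\ominus\C^{r_j}$. The maps $x\mapsto x\oplus(\kappa_j(x)\otimes1_D)$ are compatible as $j$ varies, so they define a unital $*$-homomorphism
\begin{equation}\label{iota}
\iota:S\to\B(\ell^2)\otimes D.
\end{equation}

\begin{lemma}\label{simple}
The algebra $S$ is simple and strongly quasidiagonal.
\end{lemma}

\begin{proof}
A non-zero ideal of $S$ contains a non-zero element $x$ of some $S_j$. Choose $m>j$ with $(\id\otimes\eta_m)(x)\neq0$. As an element of $S_m$, the matrix $x$ has an entry that is a non-zero multiple of $1_D$. The ideal therefore contains the unit, and $S$ is simple.

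Each $S_j$ is residually finite dimensional, so $S$ is quasidiagonal by Lemma \ref{facts}(ii). As $S$ is simple, unital and infinite dimensional, every non-zero cyclic representation is faithful and has no non-zero compact operator in its image. It is thus quasidiagonal by Lemma \ref{facts}(i), and the general case follows on taking direct sums.
\end{proof}

Next we use the maps $\psi_n$ to build an extension of $S$ by the compact operators. For even $n$, put
\[
H_n=\C^{r_n}\otimes V_n\otimes W_n,\qquad\theta_n=\id\otimes\psi_n:S_n\to\B(H_n),
\]
and let $H=\bigoplus_{n\text{ even}}H_n$. As $\psi_n$ is linear and unital, line \eqref{block} shows that
\begin{equation}\label{theta}
\theta_n(x)=(\id_{M_{r_j}(\C)}\otimes\psi_n)(x)\oplus(\kappa_{j,n}(x)\otimes1)
\end{equation}
whenever $x\in S_j$ and $n\geq j$. The second summand is a representation of $S_j$. By Lemma \ref{asymp}, the first is bounded in $n$ for each $x$, and is asymptotically multiplicative and $*$-preserving. Since the spaces $H_n$ are finite dimensional, the formula
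\[
\theta(x)=\bigoplus_{n\geq j,\ n\text{ even}}\theta_n(x)+\K(H)
\]
defines a unital $*$-homomorphism from $S_j$ to the Calkin algebra $\B(H)/\K(H)$. These maps are compatible as $j$ varies. They extend to a unital $*$-homomorphism $\theta$ on $S$, which is injective as $S$ is simple.

\begin{definition}
The $C^*$-algebra $A$ is the preimage of $\theta(S)$ in $\B(H)$. We write $q:A\to S$ for the resulting surjection, whose kernel is $\K=\K(H)$.
\end{definition}

\begin{lemma}\label{Asqd}
The algebra $A$ is separable, unital and strongly quasidiagonal, and its only non-trivial ideal is $\K$.
\end{lemma}

\begin{proof}
Separability and unitality are clear. As $\K\subseteq A\subseteq\B(H)$, every non-zero ideal of $A$ contains $\K$, so the statement about ideals follows from simplicity of $S$.

A dense set of elements of $A$ are compact perturbations of operators that are block diagonal for the decomposition $H=\bigoplus H_n$. The finite rank projections onto $\bigoplus_{n\leq N}H_n$ therefore asymptotically commute with $A$, and the defining representation of $A$ is quasidiagonal. Any representation of $A$ is the direct sum of a multiple of the defining representation and a representation that factors through $S$. It is thus quasidiagonal by Lemma \ref{simple}.
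\end{proof}

\section{Proving the main theorem}\label{proofsec}

Part (i) of Theorem \ref{main} is contained in Lemmas \ref{simple} and \ref{Asqd}. For part (ii), fix a non-zero separable unital $C^*$-algebra $E$, and let $\alpha$, $\beta$, $\cL$ and $P_0$ be as in Proposition \ref{pair}. Put
\[
\h=\ell^2\otimes\ell^2\otimes\cL.
\]
With $\iota$ as in line \eqref{iota}, let $\widetilde{\alpha}$ be the representation $(\id\otimes\alpha)\circ\iota$ of $S$, acting on the first and third factors of $\h$. Let $\widetilde{\beta}$ be the representation $(\id\otimes\beta)\circ\iota$, acting on the second and third. These two representations commute because $\alpha$ and $\beta$ do.

\begin{lemma}\label{continuous}
There is a representation $\Pi$ of the spatial tensor product $A\otimes S$ on $\h$ such that
\[
\Pi(a\otimes y)=\widetilde{\alpha}(q(a))\widetilde{\beta}(y)
\]
for all $a\in A$ and $y\in S$.
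\end{lemma}

\begin{proof}
The formula defines a representation $\Pi$ of $A\odot S$, and we must show that it is contractive for the spatial norm. The union of the algebras $q^{-1}(S_j)$ is dense in $A$, so it suffices to consider a finite sum
\[
w=\sum_l a_l\otimes y_l
\]
in which all the elements $x_l=q(a_l)$ and $y_l$ lie in some $S_j$. Put $z=\sum_l x_l\otimes y_l$.

Fix $m\geq j$, and regard $z$ as an element of
\[
S_m\odot S_m\cong M_{r_m^2}(\C)\odot D\odot D.
\]
The subspace $\h_m=\C^{r_m}\otimes\C^{r_m}\otimes\cL$ reduces $\Pi(w)$, and the restriction of $\Pi(w)$ to it is $(\id\otimes(\alpha\times\beta))(z)$. Write $\psi_n^{(m)}$ and $\beta_n^{(m)}$ for the entrywise extensions of $\psi_n$ and $\beta_n$ to $S_m$. Then, with $n$ running through even values,
\begin{align*}
\|\Pi(w)|_{\h_m}\|&\leq\limsup_n\Big\|\sum_l\psi_n^{(m)}(x_l)\otimes\beta_n^{(m)}(y_l)\Big\|\\
&\leq\limsup_n\Big\|\sum_l\psi_n^{(m)}(x_l)\otimes y_l\Big\|\\
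&\leq\limsup_n\Big\|\sum_l\theta_n(x_l)\otimes y_l\Big\|.
\end{align*}
The first inequality is Proposition \ref{pair}(i). The second holds because $\beta_n^{(m)}$ is a representation of the subalgebra $S_m$ of $S$. The third holds because, by line \eqref{theta}, $\psi_n^{(m)}$ is a direct summand of the restriction of $\theta_n$ to $S_m$ when $n\geq m$.

Let $1_n$ be the projection of $H$ onto $H_n$. The operator $a_l$ is a compact perturbation of $\bigoplus_n\theta_n(x_l)$, so $\|1_na_l1_n-\theta_n(x_l)\|\to0$. The last limit superior above is therefore equal to
\[
\limsup_n\|(1_n\otimes1)w(1_n\otimes1)\|,
\]
which is at most the norm of $w$ in $A\otimes S$. The subspaces $\h_m$ increase and have dense union, so $\|\Pi(w)\|\leq\|w\|$ as required.
\end{proof}

Let $Q=\Pi(A\otimes S)$. As $q$ is surjective, $Q$ is the closed span of $\widetilde{\alpha}(S)\widetilde{\beta}(S)$. Restricting $\widetilde{\alpha}$ and $\widetilde{\beta}$ to $D=S_0$ gives a $*$-homomorphism from $D\otimes_{\max}D$ to $Q$. Let $P\in Q$ be the image of $p_D$. The next lemma says that the passage from $D$ to $S$ has not made this projection any larger.

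\begin{lemma}\label{projection}
The projection $P$ is equal to $e_{11}\otimes e_{11}\otimes P_0$, where $e_{11}$ is the projection of $\ell^2$ onto $\C e_1$.
\end{lemma}

\begin{proof}
Write $\ell^2=\C e_1\oplus\ell^2_0$. For $d\in D$ we have
\[
\iota(d)=e_{11}\otimes d+\kappa_0(d)\otimes1_D,
\]
where $\kappa_0$ is a representation of $D$ on $\ell_0^2$. Decomposing both copies of $\ell^2$ splits $\h$ into four summands. On these $\widetilde{\alpha}(d)\widetilde{\beta}(d')$ acts, up to the order of the factors, by
\[
\alpha(d)\beta(d'),\qquad\kappa_0(d)\otimes\beta(d'),\qquad\alpha(d)\otimes\kappa_0(d'),\qquad\kappa_0(d)\otimes\kappa_0(d')\otimes1.
\]
The last three of these representations factor through the spatial tensor product $D\otimes D$, so they vanish on $p_D$ by Lemma \ref{vanish}. The first takes $p_D$ to $P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to identify $PQP$. Let $x$ and $y$ be elements of some $S_m$, with top left entries $x_{11}$ and $y_{11}$ in $D$. Since $\widetilde{\alpha}$ and $\widetilde{\beta}$ use different copies of $\ell^2$, the compression of $\widetilde{\alpha}(x)\widetilde{\beta}(y)$ to $e_1\otimes e_1\otimes\cL$ is $\alpha(x_{11})\beta(y_{11})$. Lemma \ref{projection} thus gives
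\[
P\widetilde{\alpha}(x)\widetilde{\beta}(y)P=e_{11}\otimes e_{11}\otimes P_0\alpha(x_{11})\beta(y_{11})P_0.
\]
The operators on the left span a dense subspace of $PQP$, and $x_{11}$ and $y_{11}$ can be any elements of $D$. Hence $PQP$ is isomorphic to the corner in Proposition \ref{pair}(ii), and so to $E$.
\end{proof}

We now derive the consequences listed in the introduction.

\begin{corollary}\label{notsqd}
Each of $A\otimes S$ and $A\otimes A$ has an irreducible representation whose image contains an isometry with one dimensional cokernel. In particular, neither algebra is strongly quasidiagonal.
\end{corollary}

\begin{proof}
Let $E$ be the Toeplitz algebra, generated by the unilateral shift $t$, and identify it with $PQP$ as in Theorem \ref{main}. The standard representation of $E$ is irreducible. As $PQP$ is a hereditary subalgebra of $Q$, there is an irreducible representation $\pi$ of $Q$ such that $PQP$ acts on the range of $\pi(P)$ by this standard representation. Then $\pi(t+1-P)$ is an isometry with one dimensional cokernel. By Lemma \ref{facts}(iii), $\pi$ is not quasidiagonal. Finally, $Q$ is a quotient of $A\otimes S$, and so of $A\otimes A$.
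\end{proof}

\begin{corollary}
Every separable $C^*$-algebra $E$ is isomorphic to a hereditary subalgebra of a quotient of $A\otimes A$. The primitive ideal space of $E$ is homeomorphic to a locally closed subset of that of $A\otimes A$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the unitization of $E$. Then $E$ is an ideal in $PQP$, and hence is hereditary in $Q$. Passing to a quotient corresponds to taking a closed subset of the primitive ideal space, and passing to a hereditary subalgebra corresponds to taking an open subset.
\end{proof}

\begin{rem}
There is also a residually finite dimensional example. Let $A_0$ be the intersection of $A$ with $\prod_n\B(H_n)$, which is an extension of $S$ by $\bigoplus_n\B(H_n)$. Every representation of $A_0$ is a direct sum of finite dimensional representations and a representation of $S$, so $A_0$ is strongly quasidiagonal. As $q(A_0)=S$, the representation $\Pi$ maps $A_0\otimes S$ onto $Q$. Thus part (ii) of Theorem \ref{main} holds for $A_0$ as well.
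\end{rem}

\section{An example coming from free group factors}\label{freesec}

In this section we prove Theorem \ref{factor}. The strategy is again to locate a shift in a corner cut out by a spectral gap. In place of property (T) we use an estimate for semicircular operators, of the kind that \'{S}niady \cite{Sni} used to prove factoriality. The projection that appears has infinite rank. In this connection, Ozawa \cite{OzF} has shown by other means that the theorem of Akemann and Ostrand does not carry over verbatim to the von Neumann algebras.

Let $N$ be a $\mathrm{II}_1$ factor with trace $\tau$, and let $k$ be a positive integer. Consider the Fock space
\[
\F=\bigoplus_{n\geq0}L^2(N)\otimes(\C^k\otimes L^2(N))^{\otimes n}.
\]
For $a\in N$, let $L(a)$ be left multiplication on the first tensor factor of each summand, and let $R(a)$ be right multiplication on the last. With $e_1,\dots,e_k$ the standard basis of $\C^k$, define creation operators
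\[
l_i\xi=1\otimes e_i\otimes\xi,\qquad r_i\xi=\xi\otimes e_i\otimes1.
\]
We use the following standard model; see \cite{Shl,VDN}. The von Neumann algebra $M$ generated by $L(N)$ and the operators $l_i+l_i^*$ is the free product $N*L(F_k)$, and $1\in L^2(N)$ is a cyclic trace vector for it, so that $\F=L^2(M)$. The commutant $M'$ contains $R(N)$ and the operators $r_i+r_i^*$.

Choose orthogonal projections $f_1,f_2,\dots$ in $N$ with $\tau(f_n)=2^{-n}$, so that $\sum_nf_n=1$. The vectors
\[
\epsilon_n=2^{n/2}f_n\in L^2(N)\subseteq\F
\]
are orthonormal. Let $P$ be the projection of $\F$ onto their closed span.

\begin{lemma}\label{gap}
There is an element $P'$ of $C^*(M,M')$ with $\|P-P'\|\leq4/\sqrt{k}$.
\end{lemma}

\begin{proof}
For $i=1,\dots,k$, define
\[
a_i=\sum_n2^{n/2}L(f_n)l_iL(f_n),\qquad b_i=\sum_n2^{n/2}R(f_n)r_iR(f_n).
\]
We have $l_i^*L(f_n)l_j=\delta_{ij}2^{-n}$. Hence the $n^{\text{th}}$ term of $a_i$ maps the range of $L(f_n)$ isometrically into itself, and vanishes on the complement. It follows that the sum converges $*$-strongly, and that $a_1,\dots,a_k$ are isometries with orthogonal ranges. The same applies to $b_1,\dots,b_k$. Moreover $x_i=a_i+a_i^*$ is in $M$ and $y_i=b_i+b_i^*$ is in $M'$, as this is true of the partial sums. Explicitly,
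\begin{align*}
b_i\xi&=\sum_m2^{m/2}R(f_m)\xi\otimes e_i\otimes f_m,\\
a_i^*(\eta\otimes e_j\otimes\xi)&=\delta_{ij}\sum_n2^{n/2}\langle\eta,f_n\rangle L(f_n)\xi
\end{align*}
for $\xi\in\F$ and $\eta\in L^2(N)$, and $a_i^*$ vanishes on the summand $L^2(N)$.

On the orthogonal complement of $L^2(N)$ the operators $a_i^*$ and $b_i$ commute, because $b_i(\eta\otimes e_j\otimes\xi)=\eta\otimes e_j\otimes b_i\xi$ and $b_i$ commutes with $L(f_n)$. For $\xi\in L^2(N)$, on the other hand,
\[
a_i^*b_i\xi=\sum_{m,n}2^{(m+n)/2}\langle\xi f_m,f_n\rangle f_nf_m=\sum_n2^n\langle\xi,f_n\rangle f_n=P\xi.
\]
Thus $a_i^*b_i=b_ia_i^*+P$, and so
\[
\sum_{i=1}^kx_iy_i-kP=\sum_ia_ib_i+\sum_ia_ib_i^*+\sum_ib_ia_i^*+\Big(\sum_ib_ia_i\Big)^*.
\]
Each sum on the right consists of $k$ contractions with orthogonal ranges, and so has norm at most $\sqrt{k}$. We may therefore take $P'=\frac1k\sum_ix_iy_i$.
\end{proof}

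\begin{proposition}\label{index}
If $M=N*L(F_{100})$ for a $\mathrm{II}_1$ factor $N$, then $C^*(M,M')$ contains an isometry with one dimensional cokernel.
\end{proposition}

\begin{proof}
As $N$ is a factor, there are partial isometries $v_n\in N$ with $v_n^*v_n\leq f_n$ and $v_nv_n^*=f_{n+1}$. Their strong sum $v$ is a partial isometry in $N$ with $vf_nv^*=f_{n+1}$. The contraction $w=L(v)R(v^*)$ belongs to $C^*(M,M')$ and satisfies $\sqrt2\,w\epsilon_n=\epsilon_{n+1}$. Hence
\[
V=\sqrt2\,wP+1-P
\]
is an isometry of $\F$ with cokernel $\C\epsilon_1$.

With $P'$ as in Lemma \ref{gap}, the operator $V'=\sqrt2\,wP'+1-P'$ is in $C^*(M,M')$, and
\[
\|V-V'\|\leq\tfrac{4}{10}(1+\sqrt2)<1.
\]
It follows that $V^*V'$ is invertible. As $V^*$ is Fredholm of index $1$, the operator $V'$ is bounded below and Fredholm of index $-1$. Its polar part $V'(V'^*V')^{-1/2}$ is the required isometry.
\end{proof}

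\begin{proof}[Proof of Theorem \ref{factor}]
Let $e\in M$ be a projection of trace $1/11$. If $M=L(F_r)$, then Voiculescu's compression formula \cite{VDN} gives
\[
eMe\cong L(F_{1+121(r-1)}).
\]
If $M=M_1*M_2$, then the formula of Dykema and R\u{a}dulescu \cite{DR} gives
\[
eMe\cong(M_1)_{1/11}*(M_2)_{1/11}*L(F_{120}),
\]
where the subscript denotes compression by a projection of that trace. In both cases $eMe$ has the form required in Proposition \ref{index}.

Let $f\in C^*(M,M')$ be the projection $\xi\mapsto e\xi e$. Its range is $L^2(eMe)$, up to a rescaling of the inner product. The corner $fC^*(M,M')f$ contains the left and right actions of $eMe$ on this space, so it contains an isometry $V$ of $L^2(eMe)$ with one dimensional cokernel. The operator $V+1-f$ has the desired properties.
\end{proof}

\section{Remarks and questions}\label{final}

\subsection{Where exactness fails}

By Proposition \ref{positive} and Corollary \ref{notsqd}, neither $A$ nor $S$ is exact. The proof shows exactly where the failure occurs. The representation $\Pi$ vanishes on $\K\otimes S$, so it is a representation of the completion $(A\otimes S)/(\K\otimes S)$ of $S\odot S$. The image of $p_D$ in this completion is non-zero by Lemma \ref{projection}, while its image in $S\otimes S$ is zero by Lemma \ref{vanish}. Thus the corners in Theorem \ref{main} all come from the ideal that measures the inexactness of line \eqref{seq}.

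\subsection{Open questions}

We close with two questions that our methods do not settle.

\begin{questions}
\begin{enumerate}[(i)]
\item Which strongly quasidiagonal algebras $B$ have the property that $A\otimes B$ is strongly quasidiagonal whenever $A$ is? Among separable unital algebras, exactness is sufficient and simplicity is not.
\item Does Theorem \ref{factor} hold for every $\mathrm{II}_1$ factor without property $\Gamma$? Our proof relies on a spectral gap that is uniform over a sequence of smaller and smaller corners. We do not know how to obtain one in general, even for factors with property (T).
\end{enumerate}
\end{questions}

\end{document}
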